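\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{rema}[lema]{Remark}
\newtheorem{exam}[lema]{Example}
\newtheorem{problem}[lema]{Problem}
\newtheorem{hyp}[lema]{Hypothesis}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Tangential center problem on zero-cycles]{A short proof of the inductive solution of the\\ tangential center problem on zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{34C07, 34C08, 34M35}
\keywords{Abelian integrals, tangential center problem, zero-cycles, trace}

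\begin{document}

\begin{abstract}
Let $z_1(t),\ldots,z_m(t)$ be the branches of the inverse of a complex polynomial $f$, and let $n_1,\ldots,n_m$ be integers with sum zero. The tangential center problem on zero-cycles is to describe the polynomials $g$ with $\sum n_ig(z_i(t))\equiv0$. \'Alvarez, Bravo and Marde\v si\'c solved it by induction on the composition factors of $f$, assuming that the critical values of the factors do not merge.

We give a short elementary proof of their solution. After the trace of $g$ is removed, one analytic continuation gives the induction step for every inner factor and every cycle, balanced or not. Neither the classification of invariant subspaces by Pakovich and Muzychuk nor any Galois theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's \emph{center-focus problem} is to decide when a singular point of a planar polynomial vector field is surrounded by closed orbits. In a perturbation $dF+\varepsilon\omega=0$ of a Hamiltonian system, a family of closed orbits $\gamma(t)\subset F^{-1}(t)$ can survive only if the abelian integral $\int_{\gamma(t)}\omega$ vanishes identically. Describing the forms $\omega$ for which it does is the \emph{tangential center problem}. For $F=y^2+f(x)$ it leads (see \cite{CM,ABM1,GP}) to the following question on the zero-dimensional integrals of Gavrilov and Movasati \cite{GM}.

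\begin{problem}\label{tang}{\bf Tangential center problem on zero-cycles.}
Let $z_i(t)$ be the roots of $f(z)=t$, where $f\in\C[z]$, and let $C(t)=\sum n_iz_i(t)$ with $n_i\in\Z$ and $\sum n_i=0$. For which $g\in\C[z]$ is $\int_{C(t)}g:=\sum n_ig(z_i(t))$ identically zero?
\end{problem}

\'Alvarez, Bravo and Marde\v si\'c \cite{ABM1} divided cycles into balanced and unbalanced ones, and reduced the problem for an unbalanced cycle to polynomials of lower degree. Gavrilov and Pakovich \cite{GP} solved it for every $f$. Both works rest on the theorem of Pakovich and Muzychuk \cite{PM} that classifies the rational invariant subspaces of a permutation group containing a full cycle.

In \cite{ABM2}, \'Alvarez, Bravo and Marde\v si\'c gave an inductive solution for all cycles, under a hypothesis of non-merging of critical values. It is expressed by Theorems~\ref{A}, \ref{B} and \ref{C} below. Their argument has three parts:
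\begin{description}
\item[(i)] The basis of the induction, in which monomials and Chebyshev polynomials are handled through \cite{PM}. Unbalanced cycles are referred throughout to \cite{ABM1}, and so again to \cite{PM}.
\item[(ii)] A description of the monodromy group of $f=\tilde f\circ h$ as a semidirect product.
\item[(iii)] Two induction steps, according to the type of $h$, proved by averaging over several subgroups and by Galois theory.
\end{description}

We replace this scheme by two observations. First, write $g=\tilde g\circ h+u$, where $u$ sums to zero on the fibers of $h$. If $\int_Cg$ vanishes, the contribution of $u$ on one fiber of $h$ cannot branch, since no other term branches at the same value of $t$. An unbranched integral of such a $u$ is zero. This gives a single induction step, Theorem~\ref{D}, with no assumption on the type of $h$ or on the cycle. Second, a chain is balanced exactly when one particular linear polynomial is a solution. The assertions of \cite{ABM2} about the coefficients of balanced cycles thus become special cases of the assertions about solutions. We keep the non-merging hypothesis; without it one should turn to \cite{GP}.

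Several ingredients are not new. Summing $g$ over a block and expanding at infinity are tools of \cite{PM} and \cite[Section 3]{GP}, and block sums also appear in \cite[Section 6]{ABM2}. That a loop around an unmerged critical value moves only one block is the fact behind \cite[Lemma 5.2]{ABM2}, and is the usual reason for wreath product monodromy. The average over a point stabilizer in Proposition~\ref{two} is classical, and is used in \cite[Section 4]{ABM2} and \cite[Section 2]{ABCM}. The formulas in Proposition~\ref{mono} are also computed in \cite[Section 4]{ABM2}. Our contribution is Theorem~\ref{D} and the deduction of the whole solution from it through Lemma~\ref{bal}. No result of these papers is used in the proofs.

\section{Main results}

Let $f\in\C[z]$ have degree $m\ge2$, set of critical values $\Sigma_f$ and monodromy group $G_f$. We regard the roots $z_1(t),\ldots,z_m(t)$ of $f(z)=t$ as germs at a point $t_0$ of large modulus. They are numbered so that one counter-clockwise turn along a large circle sends $z_i$ to $z_{i+1}$, indices modulo $m$. Put $\epsilon_m=e^{2\pi\sqrt{-1}/m}$.

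A \emph{chain} is a formal sum $C=\sum n_iz_i$ with $n_i\in\Z$, and it is a \emph{cycle} if $\sum n_i=0$. We call $g\in\C[z]$ a \emph{solution} for $C$ if $\int_Cg\equiv0$.

\begin{defi}
The \emph{characteristic polynomial} of $C$ is $P_C(x)=\sum_i n_ix^{i-1}$. The chain is \emph{balanced} if $\sum_in_{\sigma(i)}\epsilon_m^i=0$ for all $\sigma\in G_f$. (As the $n_i$ are integers, any other primitive $m$-th root of unity gives the same notion.)
\end{defi}

The \emph{trace} of $g$ is $\Tr_fg(t)=\sum_ig(z_i(t))$. By the Newton--Girard formulae, the power sums $s_j(f)=\sum_iz_i(t)^j$ with $0\le j<m$ do not depend on $t$. Every $g$ has a unique expansion $g=\sum_{j<m}g_j(f)z^j$ with polynomials $g_j$, and then
\begin{equation}\label{trace}
\Tr_fg=\sum_{j=0}^{m-1}s_j(f)\,g_j .
\end{equation}
So the trace is a polynomial. Since $\Tr_f(p\circ f)=mp$, there is exactly one way to write
\begin{equation}\label{dec}
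g=\tilde g\circ f+u\quad\text{with }\tilde g,u\in\C[z],\ \Tr_fu=0,
\end{equation}
namely with $\tilde g=\frac1m\Tr_fg$.

We call $f$ \emph{$2$-transitive} if $G_f$ is $2$-transitive on the roots. To treat monomials and Chebyshev polynomials together, we let $(e_l)_{l\ge0}$ be either of the sequences $(z^l)$ and $(T_l)$. The $n$-th cyclotomic polynomial is denoted by $\Phi_n$. The first theorem is the basis of the induction.

\begin{bigtheo}[\cite{ABM2}]\label{A}
Let $C=\sum n_iz_i$ be a chain of $f$.
\begin{enumerate}
\item If $f$ is $2$-transitive and $C$ is balanced, then $n_1=\cdots=n_m$. If moreover $C\neq0$, then $g=\sum_{j<m}g_j(f)z^j$ is a solution if and only if $\sum_js_j(f)g_j=0$.
\item If $f=e_m$, then $g=\sum_{j<m}g_j(f)e_j$ is a solution if and only if $g_j=0$ whenever $P_C(\epsilon_m^j)\ne0$. Moreover, with $k=\gcd(j,m)$,
\[
P_C(\epsilon_m^j)=0\iff P_C(\epsilon_m^k)=0\iff\Phi_{m/k}\mid P_C .
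\]
\end{enumerate}
\end{bigtheo}

In \cite{ABM2} the obvious exception $C=0$ in (1) is left implicit, and (2) is stated only for balanced chains.

Now let $f=\tilde f\circ h$, with $d=\deg h$ and $1<d<m$. Let $w_1(t),\ldots,w_{m/d}(t)$ be the roots of $\tilde f(w)=t$, and let $B_k=\{i:h(z_i)=w_k\}$ be the corresponding \emph{blocks}. For $i\in B_k$ we have $z_i(t)=\tilde z_i(w_k(t))$, where the $\tilde z_i$, $i\in B_k$, are the $d$ branches of $h^{-1}$ at $w_k(t_0)$.

\begin{defi}
The \emph{projection} of $C$ by $h$ and the \emph{$h$-invariant parts} of $C$ are
\[
h(C)=\sum_k\Big(\sum_{i\in B_k}n_i\Big)w_k,\qquad
\tilde C_k=\sum_{i\in B_k}n_i\tilde z_i\quad(1\le k\le m/d).
\]
The first is a chain of $\tilde f$, and is a cycle if $C$ is. The others are chains of $h$, whose roots are again numbered cyclically at infinity.
\end{defi}

\begin{defi}\label{merge}
The critical values of $\tilde f$ and $h$ \emph{do not merge} if $\tilde f(\Sigma_h)\cap\Sigma_{\tilde f}=\emptyset$ and $\tilde f$ is injective on $\Sigma_h$.
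\end{defi}

The two induction steps of \cite{ABM2} are the following.

\begin{bigtheo}[\cite{ABM2}]\label{B}
Let $C$ be a balanced cycle of $f=\tilde f\circ h$, where the critical values of $\tilde f$ and $h$ do not merge and $h$ is $2$-transitive. Then $g=\sum_{j<d}g_j(h)z^j$ is a solution for $C$ if and only if $\sum_js_j(h)g_j$ is a solution for $h(C)$.
\end{bigtheo}

\begin{bigtheo}[\cite{ABM2}]\label{C}
Let $C$ be a balanced cycle of $f=\tilde f\circ h$, where the critical values of $\tilde f$ and $h$ do not merge and $h=e_d$. Then every $\tilde C_k$ is balanced. Moreover, $g$ is a solution for $C$ if and only if
\[
g=\frac{\tilde g\circ h}{d-1}+u,
\]
where $\tilde g$ is a solution for $h(C)$ and $u$ is a solution for every $\tilde C_k$.
\end{bigtheo}

We obtain both from one stronger statement.

\begin{bigtheo}\label{D}
Let $C$ be any chain of $f=\tilde f\circ h$, where the critical values of $\tilde f$ and $h$ do not merge. Write $g=\tilde g\circ h+u$ with $\Tr_hu=0$. Then $\int_Cg\equiv0$ if and only if
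\[
\int_{h(C)}\tilde g\equiv0\qquad\text{and}\qquad\int_{\tilde C_k}u\equiv0\quad\text{for every }k.
\]
Moreover, $C$ is balanced if and only if every $\tilde C_k$ is balanced.
\end{bigtheo}

The inductive solution of \cite{ABM2} concerns the following polynomials.

\begin{hyp}\label{hyp}
We have $f=f_0\circ\cdots\circ f_r$, where each $f_j$ has degree at least two and is either $2$-transitive or of the form $\lambda\circ e_d\circ\mu$ with $\lambda,\mu$ of degree one. For $1\le j\le r$, the critical values of $f_0\circ\cdots\circ f_{j-1}$ and $f_j$ do not merge.
\end{hyp}

Since Theorem~\ref{D} also covers unbalanced cycles, the induction can be carried out once and for all. Put $h_j=f_{j+1}\circ\cdots\circ f_r$, with $h_r(z)=z$ and $h_r(C)=C$. Repeated use of \eqref{dec} writes every $g$ uniquely as
\begin{equation}\label{full}
g=p\circ f+\sum_{j=0}^ru_j\circ h_j,\qquad \Tr_{f_j}u_j=0.
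\end{equation}
Let $\mathcal P_0=\{h_0(C)\}$. For $j\ge1$, let $\mathcal P_j$ be the set of $f_j$-invariant parts of the chain $h_j(C)$ of $f_0\circ\cdots\circ f_j$. Thus $\mathcal P_j$ consists of chains of $f_j$.

\begin{coro}\label{complete}
Assume Hypothesis~\ref{hyp} and let $C$ be any cycle of $f$. The polynomial \eqref{full} is a solution for $C$ if and only if the following holds for every $j$.
\begin{enumerate}
\item If $f_j$ is $2$-transitive, then $u_j=0$ or each $D\in\mathcal P_j$ has all its coefficients equal.
\item If $f_j=\lambda\circ e_d\circ\mu$, then $u_j$ is a linear combination of those $e_l\circ\mu$, $l\ge0$, for which $P_D(\epsilon_d^l)=0$ for all $D\in\mathcal P_j$.
\end{enumerate}
\end{coro}

\begin{exam}
Following \cite[Example 2.15]{ABM2}, take $f_0=w^3-w^2+w$, $f_1=z^6$ and $C=z_1-z_2+z_7-z_8+z_{13}-z_{14}$. The blocks are the residue classes modulo $3$. The nonzero parts have characteristic polynomials $\pm(1+x^2+x^4)$, which vanish at $\epsilon_6^l$ exactly when $3\nmid l$. The projection is $3w_1-3w_2$ and $f_0$ is $2$-transitive, so $u_0$ must vanish. The solutions are therefore the polynomials $p\circ f+\sum_{3\nmid l}a_lz^l$.
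\end{exam}

\begin{exam}
Theorem~\ref{D} can fail when critical values merge. Take $f=z^6$, $h=z^3$ and $C=z_1-z_2+z_4-z_5$. Then $\Tr_hz=0$ and $\int_Cz\equiv0$, but the integral of $z$ over the part $\tilde z_1-\tilde z_5$ is not zero.
\end{exam}

\section{Solutions of trace zero}

The integral $\int_Cu$ can be continued along any path in $\C\setminus\Sigma_f$. We call it \emph{single-valued} if every loop returns it to the same germ.

\begin{lema}\label{single}
If $\Tr_fu=0$ and $\int_Cu$ is single-valued, then $\int_Cu\equiv0$.
\end{lema}

\begin{proof}
Adding its continuations after $0,1,\ldots,m-1$ turns around infinity gives $m\int_Cu=(\sum n_i)\Tr_fu=0$.
\end{proof}

Let $b=s_1(f)/m$ be the barycenter of the roots. It is the only constant with $\Tr_f(z-b)=0$.

\begin{lema}\label{bal}
A chain $C$ of $f$ is balanced if and only if $\int_C(z-b)\equiv0$.
\end{lema}

\begin{proof}
Near infinity, $z_i(t)=\sum_{l\le1}a_l(\epsilon_m^it^{1/m})^l$ with $a_1\ne0$. Summing over $i$ gives $a_0=b$. The continuations of $I=\int_C(z-b)$ are therefore the functions
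\[
I_\sigma=\sum_in_{\sigma(i)}(z_i-b)=a_1t^{1/m}\sum_in_{\sigma(i)}\epsilon_m^i+O(|t|^{-1/m}),\qquad\sigma\in G_f.
\]
If $I\equiv0$, then all $I_\sigma$ vanish, so $C$ is balanced. Conversely, if $C$ is balanced, all $I_\sigma$ tend to zero at infinity. Their elementary symmetric functions are single-valued and bounded near $\Sigma_f$, hence entire. By Liouville's theorem these functions are zero, and so $I\equiv0$.
\end{proof}

\section{Solution for the basic factors}

In this section we prove Theorem~\ref{A}.

\begin{prop}\label{two}
Let $f$ be $2$-transitive, and let $u\ne0$ satisfy $\Tr_fu=0$. Then $\int_Cu\equiv0$ if and only if $n_1=\cdots=n_m$.
\end{prop}

\begin{proof}
If the $n_i$ are equal, then $\int_Cu=n_1\Tr_fu=0$. Conversely, put $N=\sum n_j$ and average the identity $\int_Cu\equiv0$ over the stabilizer of $z_i$ in $G_f$. This group is transitive on the other roots, so
\[
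0=n_iu(z_i)+\frac{N-n_i}{m-1}\sum_{j\ne i}u(z_j)=\frac{mn_i-N}{m-1}\,u(z_i).
\]
As $u(z_i(t))\not\equiv0$, we get $n_i=N/m$ for every $i$.
\end{proof}

\begin{prop}\label{mono}
Let $f=e_m$. A polynomial $g=\sum_{l\ge0}a_le_l$, with $a_l\in\C$, is a solution for $C$ if and only if $a_lP_C(\epsilon_m^l)=0$ for all $l$.
\end{prop}

\begin{proof}
Let $\varphi(\zeta)=\zeta$ for monomials and $\varphi(\zeta)=(\zeta+\zeta^{-1})/2$ for Chebyshev polynomials, so that $e_l(\varphi(\zeta))=\varphi(\zeta^l)$. Write $z_1=\varphi(\zeta)$ with $|\zeta|$ large. Then $t=\varphi(\zeta^m)$, and one turn of $t$ multiplies $\zeta$ by $\epsilon_m$, so $z_i=\varphi(\epsilon_m^{i-1}\zeta)$. In the two cases $\int_Cg$ is the Laurent polynomial
\[
\sum_la_lP_C(\epsilon_m^l)\zeta^l,\qquad\text{respectively}\qquad
\frac12\sum_la_l\Big(P_C(\epsilon_m^l)\zeta^l+\overline{P_C(\epsilon_m^l)}\,\zeta^{-l}\Big).
\]
Different values of $l$ contribute different powers of $\zeta$, and the claim follows.
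\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(1) By Lemma~\ref{bal}, $u=z-b$ is a solution, so the $n_i$ are equal by Proposition~\ref{two}. Then $\int_Cg=n_1\Tr_fg$, and \eqref{trace} applies.

(2) The last assertion holds because $P_C\in\Z[x]$ and $\Phi_{m/k}$ is the minimal polynomial over $\Q$ of both $\epsilon_m^j$ and $\epsilon_m^k$. The product $fe_l$ equals $e_{l+m}$ for monomials and $(e_{l+m}+e_{|l-m|})/2$ for Chebyshev polynomials. Hence $g_j(f)e_j$ involves only those $e_l$ with $\gcd(l,m)=\gcd(j,m)$, and for these $P_C(\epsilon_m^l)=0$ if and only if $P_C(\epsilon_m^j)=0$. By Proposition~\ref{mono}, $g$ is a solution exactly when the terms $g_j(f)e_j$ with $P_C(\epsilon_m^j)\ne0$ add up to zero. The nonzero ones have distinct degrees modulo $m$, so this happens only if all of them vanish.
\end{proof}

\section{Analytic continuation for composite polynomials}

A \emph{lasso} around $c$ is a loop that follows a path to a small circle centered at $c$, runs once around the circle, and returns along the same path. The fundamental group of the plane minus a finite set is generated by lassos around the removed points. These lassos can be chosen to avoid any further finite set not containing the base point.

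\begin{proof}[Proof of Theorem~\ref{D}]
Put $J_k(w)=\int_{\tilde C_k(w)}u$. Grouping the roots by blocks gives
\begin{equation}\label{split}
\int_{C(t)}g=\int_{h(C(t))}\tilde g+\sum_{k=1}^{m/d}J_k(w_k(t)).
\end{equation}
This proves the ``if'' part. For the converse, suppose that $\int_Cg\equiv0$ and fix $k$. We show that $J_k$ is single-valued on $\C\setminus\Sigma_h$.

Let $c\in\Sigma_h$. Recall that $\Sigma_f=\Sigma_{\tilde f}\cup\tilde f(\Sigma_h)$, and let $V$ be a disc around $\tilde f(c)$ containing no other point of $\Sigma_f$. By Definition~\ref{merge}, $\tilde f^{-1}(V)$ consists of $m/d$ disjoint topological discs, each mapped bijectively onto $V$, and only the one containing $c$ meets $\Sigma_h$.

Let $\gamma$ be a lasso around $c$, based at $w_k(t_0)$, that avoids $\tilde f^{-1}(\Sigma_f)$ and whose circle lies in this last disc. Continue \eqref{split} along $\tilde f\circ\gamma$. The root $w_k$ describes $\gamma$. Each root $w_l$ with $l\ne k$ follows a path into one of the other discs, makes a loop inside that disc, and returns along the same path. It thus describes a loop that is contractible in $\C\setminus\Sigma_h$. So every term of \eqref{split} other than $J_k(w_k(t))$ returns to its initial germ, and therefore this term does too. In other words, $J_k$ is unchanged along $\gamma$.

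Such lassos generate $\pi_1(\C\setminus\Sigma_h,w_k(t_0))$, so $J_k$ is single-valued. Lemma~\ref{single}, applied to $h$, gives $J_k\equiv0$. This holds for every $k$, and \eqref{split} then gives $\int_{h(C)}\tilde g\equiv0$.

For the last assertion, let $b$ be the barycenter of the roots of $h$. Then $z-b$ sums to zero on each block, so $b$ is also the barycenter for $f$. Apply what we have proved to $g=u=z-b$ and $\tilde g=0$, and use Lemma~\ref{bal} for $f$ and for $h$.
\end{proof}

\section{Proof of Theorems~\ref{B} and \ref{C} and of the complete solution}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $g=\tilde g\circ h+u$ with $\Tr_hu=0$, so that $d\,\tilde g=\sum_js_j(h)g_j$ by \eqref{trace}. Each $\tilde C_k$ is balanced by Theorem~\ref{D}, and so has equal coefficients by Theorem~\ref{A}(1). Hence $\int_{\tilde C_k}u$ is a multiple of $\Tr_hu=0$, and \eqref{split} reads $\int_Cg=\int_{h(C)}\tilde g$.
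\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{D}, the parts are balanced and every solution has the stated form, after $\tilde g$ is multiplied by $d-1$. The converse follows from \eqref{split}, which holds whether or not $u$ has trace zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complete}]
Apply Theorem~\ref{D} with the inner factors $f_r,\ldots,f_1$ in turn. It shows that $g$ is a solution for $C$ if and only if $u_j$ is a solution for every chain in $\mathcal P_j$, for $1\le j\le r$, and $p\circ f_0+u_0$ is a solution for $h_0(C)$. The term $p\circ f_0$ may be dropped, because $h_0(C)$ is a cycle. Propositions~\ref{two} and \ref{mono}, the latter after the changes of variable $\lambda$ and $\mu$, turn these conditions into (1) and (2).
\end{proof}

\begin{rema}
Corollary~\ref{complete} applies to any decomposition satisfying Hypothesis~\ref{hyp}, so we have no need of the uniqueness statement \cite[Proposition 2.13]{ABM2}. That statement in fact requires an exception: both $T_4$ and $T_2\circ T_2$ satisfy the hypothesis, since $\Sigma_{T_2}=\{-1\}$ and $T_2(-1)=1$.

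The fact underlying it, \cite[Proposition 5.3]{ABM2}, also follows from Theorem~\ref{D}: if $f=\tilde f\circ h=p\circ q$ and the critical values of $\tilde f$ and $h$ do not merge, then $q\in\C[h]$ or $h\in\C[q]$. Indeed, if $q(z_i)\equiv q(z_j)$ with $i,j$ in different blocks, Theorem~\ref{D} for $C=z_i-z_j$ and $g=q$ gives $u(z_i)\equiv0$, so $q\in\C[h]$. Otherwise $h$ is constant on the generic fibers of $q$, and $h=(\Tr_qh)\circ q/\deg q$.
\end{rema}

\end{document}
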